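# Mixed pion–kaon condensates in zero-temperature QCD at finite $\mu_I$ and $\mu_S$

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the boundary between the pion- and kaon-condensed phases of cold QCD at next-to-leading order (NLO) in three-flavor chiral perturbation theory. The leading-order potential is first minimized over all of $SU(3)$. Without electromagnetism, the line usually called first order has no barrier: it carries a continuum of degenerate states with both condensates. I calculate the one-loop potential of these states for arbitrary quark masses and obtain the stability boundaries of the two pure phases in closed form. The ordering of these boundaries depends on a single combination of low-energy constants. With this combination estimated from lattice data, the transition is first order near the triple point. By $\mu_I\approx350$ MeV it has opened into a new phase with simultaneous $\pi^+$ and $K^+$ condensates. Electromagnetic effects shift this criterion only slightly.

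## 1 Introduction

At zero temperature, a meson condenses once its chemical potential exceeds its mass [1]. With three light flavors, pions and kaons compete. The relevant chemical potentials are

$$
\mu_I=\mu_u-\mu_d\;,\qquad \mu_S=\tfrac12(\mu_u+\mu_d)-\mu_s\;,
\tag{1}
$$

so that the $\pi^+$ has $\mu_\pi=\mu_I$ and the $K^+$ has $\mu_K=\frac12\mu_I+\mu_S$.

Kogut and Toublan [2] mapped out the $\mu_I$–$\mu_S$ plane at leading order (LO) in chiral perturbation theory ($\chi$PT). They used a two-angle ansatz and assumed that it contains the global minimum. Andersen and Johnsrud added electromagnetic effects [3,4]. In the resulting diagram, each condensed phase has a single condensate, and these phases are separated by first-order lines. Model calculations give the same picture [5,6]. The pure phases have been treated at NLO [7,8], but the phase diagram in Ref. [8] and in the recent review [9] is still the LO one.

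In this paper I extend the phase diagram to NLO. The correction is qualitative, because the LO transition turns out to be degenerate. In Secs. 2 and 3, I find the LO ground states without an ansatz. In Sec. 4, I calculate the one-loop potential that lifts the degeneracy. In Sec. 5, I derive the phase boundaries and a criterion for a phase with two condensates.

Several earlier results are related. Mammarella and Mannarelli noticed that the $K^+$ mode is continuous across the LO line [10]. Lepori and Mannarelli studied simultaneous condensation in a theory with two separate chiral fields [11]. Detmold and Smigielski simulated $\pi^+$–$K^+$ mixtures on the lattice [12]. Naidon and Petrov showed that quantum fluctuations select the ground state of a nonrelativistic Bose mixture tuned to the miscibility threshold [13]. As we shall see, chiral symmetry puts the meson mixture exactly at that threshold at LO, at every density.

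## 2 $\chi$PT at finite $\mu_I$ and $\mu_S$

The LO meson Lagrangian is

$$
{\cal L}_2=\tfrac14f^2\langle\nabla_\mu\Sigma^\dagger\nabla^\mu\Sigma\rangle+\tfrac14f^2\langle\chi^\dagger\Sigma+\Sigma^\dagger\chi\rangle+C\langle Q\Sigma Q\Sigma^\dagger\rangle\;.
\tag{2}
$$

Here $\Sigma\in SU(3)$, $\chi_i=2B_0m_i>0$, $Q=e\,{\rm diag}(\frac23,-\frac13,-\frac13)$, and $\nabla_\mu\Sigma=\partial_\mu\Sigma-i\delta_{\mu0}[{\rm diag}(\mu_u,\mu_d,\mu_s),\Sigma]$. I write

$$
\mu_{ij}=\mu_i-\mu_j\;,\qquad m_{ij}^2=\tfrac12(\chi_i+\chi_j)\;,\qquad \Delta=2Ce^2/f^2\;.
$$

As in Ref. [8], a background charge neutralizes the charged condensates.

Let $r_i=|\Sigma_{ii}|$ and $s_{ij}=\frac12(|\Sigma_{ij}|^2+|\Sigma_{ji}|^2)$, and let $i,j,k$ be distinct. For constant fields, the first term of Eq. (2) is $\frac12f^2\sum_{i<j}\mu_{ij}^2s_{ij}$. Unitarity gives $s_{ij}+s_{ik}=1-r_i^2$, and hence $2s_{ij}=1-r_i^2-r_j^2+r_k^2$. The thermodynamic potential therefore depends only on the diagonal of $\Sigma$. Up to a constant,

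$$
\Omega_0=\tfrac12f^2\sum_i\left[k_ir_i^2-\chi_i\,{\rm Re}\,\Sigma_{ii}\right],\qquad k_i=\mu_{ij}\mu_{ik}-\Delta\,\delta_{iu}\;.
\tag{3}
$$

Each entry of a unitary matrix has the same modulus as its cofactor, so $r_k\ge r_ir_j-s_{ij}$. Inserting the expression for $s_{ij}$ gives

$$
r_i+r_j-r_k\le1\;,
\tag{4}
$$

which is Horn's inequality [14].

We bound $\Omega_0$ from below by replacing ${\rm Re}\,\Sigma_{ii}$ with $r_i$, and minimize over $0\le r_i\le1$ subject to Eq. (4). The flavor $j$ with the middle chemical potential has $k_j\le0$. The bound is thus strictly decreasing in $r_j$, and a minimum has $r_j=1-|r_i-r_k|$. After relabeling, it lies on a face

$$
r_1=1-x_2-x_3\;,\qquad r_2=1-x_2\;,\qquad r_3=1-x_3\;,
\tag{5}
$$

where $x_2,x_3,r_1\ge0$ and flavor 1 has the largest or the smallest chemical potential. The bound is attained on the whole face by

$$
\Sigma=T(1-2zz^\dagger)\;,\qquad T={\rm diag}(-1,1,1)\;,\qquad z^\dagger z=1\;,\qquad x_j=2|z_j|^2\;.
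\tag{6}
$$

Conversely, any minimizer has $\Sigma_{ii}=r_i$. The unitary matrix $T\Sigma$ then has trace 1 and determinant $-1$, so its characteristic polynomial is $(t-1)^2(t+1)$. Hence every ground state has the form (6). Up to phases, this is the ansatz of Ref. [2], which is now proved.

## 3 Phase diagram at leading order

On the face (5), the potential measured from the vacuum is

$$
\Omega_0=\tfrac12f^2\Big[(\mu_{12}x_2+\mu_{13}x_3)^2-2\sum_{j=2,3}(\mu_{1j}^2-m_{1j}^2)x_j+\Delta(1-r_u^2)\Big].
\tag{7}
$$

Consider first $\Delta>0$ and $\mu_d\neq\mu_s$. The Hessian has determinant $f^4(k_1k_2+k_1k_3+k_2k_3)=-f^4\Delta\mu_{ds}^2<0$, so there is no interior minimum. On the edge $r_1=0$, let 2 be the middle flavor. If $x_2>0$, lowering it increases $r_1$ and $r_2$. This changes the sum in Eq. (3) at the rate $2k_2r_2-\chi_2-\chi_1<0$. Every minimum therefore has $x_2x_3=0$. This confirms the LO statement of Ref. [4] that only one meson condenses.

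The barrier between the phases is, however, purely electromagnetic. For $\Delta=0$, define

$$
X_j=|\mu_{1j}|x_j\;,\qquad \lambda_{1j}=\frac{\mu_{1j}^2-m_{1j}^2}{2|\mu_{1j}|}\;.
$$

Since $\mu_{12}$ and $\mu_{13}$ have the same sign,

$$
\Omega_0=\tfrac12f^2\left[(X_2+X_3)^2-4\lambda_{12}X_2-4\lambda_{13}X_3\right].
\tag{8}
$$

The meson with the largest positive $\lambda$ condenses, and $\Omega_0=-2f^2\lambda^2$. If $\lambda_{12}=\lambda_{13}=\lambda>0$, *the whole segment $X_2+X_3=2\lambda$ is degenerate*.

I now take $(1,2,3)=(u,d,s)$, so that the $\pi^+$ and the $K^+$ compete. The other lines follow by relabeling and charge conjugation. The line $\lambda_\pi=\lambda_K=\lambda$ is the transition line of Ref. [2],

$$
\mu_\pi=\lambda+a\;,\quad \mu_K=\lambda+b\;,\qquad a=\sqrt{\lambda^2+m_\pi^2}\;,\quad b=\sqrt{\lambda^2+m_K^2}\;.
\tag{9}
$$

It starts at the triple point $\lambda=0$. We may take $z$ real and label the degenerate states by $0\le x\le1$,

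$$
z_2^2=\lambda(1-x)/\mu_\pi\;,\qquad z_3^2=\lambda x/\mu_K\;.
\tag{10}
$$

Numerically, $\Delta\approx1260\ {\rm MeV}^2$ is much smaller than $m_K^4/(4\pi f)^2\approx4.5\times10^4\ {\rm MeV}^2$. The strong NLO terms must therefore be included before the order of the transition can be decided. I count $\Delta$ as ${\cal O}(p^4)$ from now on and restore it in Sec. 5.

Let $\lambda=\lambda_\pi$ and $\delta=\lambda_K-\lambda_\pi$, with $\delta={\cal O}(p^3)$. Displacements away from the segment change the minimum only at ${\cal O}(p^6)$. Through ${\cal O}(p^4)$, the ground state thus minimizes

$$
U(x)=\Omega_1(x)-4f^2\lambda\,\delta\,x\;,
\tag{11}
$$

where $\Omega_1$ is the NLO potential on the segment.

## 4 ${\cal O}(p^4)$ potential of the mixed states

The states (10) solve the LO equations of motion, so $\Omega_1$ does not depend on how the fluctuations are parametrized. Subtracting a constant from the quark chemical potentials turns their matrix into $\nu={\rm diag}(\lambda,-a,-b)$. Equations (9) and (10) then imply

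$$
\chi T=2(\nu^2-\kappa)\;,\qquad z^T\nu z=0\;,\qquad w\equiv z^T\nu^2z=\lambda[(1-x)a+xb]\;,
\tag{12}
$$

with $\kappa=\lambda^2+\frac12\chi_u$. I use $w$ as the coordinate on the segment, and primes denote $\partial/\partial w$.

Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of $(\lambda,-a,-b)$. Let $\xi=\nu z$, and let $N$ be the $2\times2$ block of $\nu$ orthogonal to $z$. The characteristic polynomial of $\nu$ gives

$$
\xi^T\xi=w\;,\qquad {\rm tr}\,N=e_1\;,\qquad \det N=e_2+w\;,\qquad \xi^TN\xi=e_1w+e_3\;.
\tag{13}
$$

Write $\Sigma=TV$ and $R=1-2zz^T$. The Lagrangian is invariant under $V\to V^\dagger$. The eight fluctuations around $V=R$ therefore split into four even and four odd ones, which do not mix at quadratic order.

**Even modes.** Here $V=1-2\tilde z\tilde z^\dagger$, with $\tilde z=z\sqrt{1-\zeta^\dagger\zeta}+\zeta$ and $\zeta\perp z$. Up to a constant, ${\cal L}_2=2f^2[|\nabla\tilde z|^2-|\tilde z^\dagger\nabla\tilde z|^2-\tilde z^\dagger\nu^2\tilde z]$, where $\nabla_0=\partial_0-i\nu$. Its quadratic part is

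$$
{\cal L}_{\rm even}=2f^2\left[|\partial\zeta|^2+i(\zeta^\dagger N\dot\zeta-\dot\zeta^\dagger N\zeta)-4(\xi^T{\rm Re}\,\zeta)^2\right].
\tag{14}
$$

For Euclidean momentum $P$, let $c=p_0^2/P^2=\cos^2\theta$. The determinant is $P^4F_e$, where

$$
\begin{aligned}
F_e&=\det(P^2+4\xi\xi^T+4cN^2)\\
&=P^4+4P^2\left[w+c(\langle\nu^2\rangle-2w)\right]+16c\left[c(e_2+w)^2-w(e_2+w)-e_1e_3\right].
\end{aligned}
\tag{15}
$$

**Odd modes.** Here $V=Re^{i\phi}$, where $\phi$ equals $\phi_0$ on $z$ and $\Phi$ on its complement, with $\phi_0=-\langle\Phi\rangle$. The off-diagonal part $\nu_\perp=\xi z^T+z\xi^T$ of $\nu$ anticommutes with $R$. It enters the kinetic term only through $|\{\nu_\perp,e^{i\phi}\}|^2$, and we find

$$
{\cal L}_{\rm odd}=\tfrac14f^2\Big[(\partial\phi_0)^2+\langle(\nabla\Phi)^2\rangle-2\xi^T(\Phi-\phi_0)^2\xi+2(w-\kappa)\phi_0^2-2\langle(N^2+\xi\xi^T-\kappa)\Phi^2\rangle\Big],
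\tag{16}
$$

with $\nabla_0\Phi=\dot\Phi-i[N,\Phi]$. Now substitute $\Phi=\eta/\sqrt3+\boldsymbol\phi\cdot\boldsymbol\tau$, $N=\frac12e_1+\mathbf n\cdot\boldsymbol\tau$ and $\xi\xi^T=\frac12w(1+\hat{\mathbf m}\cdot\boldsymbol\tau)$. This gives

$$
{\cal L}_{\rm odd}=\tfrac12f^2\left[(\partial\eta)^2-M_\eta^2\eta^2+(\nabla\boldsymbol\phi)^2-M_0^2\boldsymbol\phi^2-2\eta\,\mathbf h\cdot\boldsymbol\phi\right],
\tag{17}
$$

where $\nabla_0\boldsymbol\phi=\dot{\boldsymbol\phi}+2\mathbf n\times\boldsymbol\phi$ and

$$
M_0^2=\lambda^2+m_{K^0}^2\;,\qquad 3M_\eta^2=4w+2\langle\nu^2\rangle-M_0^2\;,\qquad \mathbf h=\tfrac{2}{\sqrt3}(2w\hat{\mathbf m}+e_1\mathbf n)\;.
$$

We split $\mathbf h$ into parts parallel and perpendicular to $\mathbf n$. Equation (13) yields

$$
\begin{aligned}
y&\equiv4\mathbf n^2=e_1^2-4e_2-4w\;,\\
h^2&=\tfrac43\left[4w^2+e_1^2w+4e_1e_3+e_1^2(\tfrac14e_1^2-e_2)\right],\\
h_\parallel^2&=\frac{(a+b+\lambda)^2[(b-a)^2-\lambda^2]^2}{3y}\;,\qquad
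h_\perp^2=\frac{64(w+ab)(w-\lambda a)(\lambda b-w)}{3y}\;.
\end{aligned}
\tag{18}
$$

With $X=P^2+M_0^2$, the determinant is

$$
F_o=GE-h_\perp^2X(X-y)\;,\qquad G=(X-y)^2+4yp_0^2\;,\qquad E=(P^2+M_\eta^2)X-h_\parallel^2\;.
\tag{19}
$$

**Contact terms.** The relevant part of the NLO Lagrangian [15] is

$$
\begin{aligned}
{\cal L}_4={}&L_1\langle\nabla_\mu\Sigma^\dagger\nabla^\mu\Sigma\rangle^2+L_2\langle\nabla_\mu\Sigma^\dagger\nabla_\nu\Sigma\rangle\langle\nabla^\mu\Sigma^\dagger\nabla^\nu\Sigma\rangle+L_3\langle(\nabla_\mu\Sigma^\dagger\nabla^\mu\Sigma)^2\rangle\\
&+L_4\langle\nabla_\mu\Sigma^\dagger\nabla^\mu\Sigma\rangle\langle\chi_+\rangle+L_5\langle\nabla_\mu\Sigma^\dagger\nabla^\mu\Sigma\,\chi_+\rangle+L_6\langle\chi_+\rangle^2+L_8\langle\chi\Sigma\chi\Sigma+{\rm h.c.}\rangle\;,
\end{aligned}
$$

where $\chi_+=\chi\Sigma+\Sigma^\dagger\chi$. The remaining operators vanish or are constant on the segment.

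On the segment, $\nabla_\mu\Sigma^\dagger\nabla^\mu\Sigma=4\nu_\perp^2$, which has trace $8w$. Its square has trace $32w^2$, and $\langle\chi_+\rangle=4(\langle\nu^2\rangle-\kappa-2w)$. Up to constants, the operators multiplying $L_5$ and $L_8$ are $16$ and $-32$ times $(e_1^2-e_2)w-w^2$. Dropping constants,

$$
{\cal L}_4=32Lw^2+16\left[(L_4-2L_6)(\langle\nu^2\rangle+M_0^2)+(L_5-2L_8)(e_1^2-e_2)\right]w\;,
\tag{20}
$$

where

$$
L=2L_1+2L_2+L_3-2L_4-\tfrac12L_5+2L_6+L_8\;.
\tag{21}
$$

The curvature along the entire line thus involves only one combination of couplings.

**Renormalization.** At fixed $c$, write $F_eF_o=\prod_{k=1}^6(P^2+A_k)$. This product has no zeros for $P^2>0$, since we expand around a minimum. In $4-2\epsilon$ dimensions,

$$
\tfrac12\int_P\ln(P^2+A)=-\frac1{64\pi^2}\Big\langle A^2\Big[\frac1\epsilon+\frac32-\ln\frac A{\Lambda^2}\Big]\Big\rangle_\theta\;.
$$

The angular moments are $\langle c\rangle_\theta=\frac14+\frac\epsilon8$ and $\langle c^2\rangle_\theta=\frac18+\frac{5\epsilon}{48}$. We define $K_n$ by $\sum_kA_k^2=K_0+K_1c+K_2c^2$. The even and odd parts of this sum are

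$$
\begin{aligned}
&16w^2+32c\left[w(e_1^2-e_2-w)+e_1e_3\right]+16c^2\left[(\langle\nu^2\rangle-2w)^2-2(e_2+w)^2\right],\\
&M_\eta^4+2h^2+M_0^4+2(M_0^2-y)^2+16y(M_0^2-y)c+16y^2c^2\;.
\end{aligned}
\tag{22}
$$

Their combined four-dimensional average is

$$
\tfrac{220}9w^2+\left[\tfrac89(2\langle\nu^2\rangle-M_0^2)+\tfrac83e_1^2\right]w+{\rm const}\;.
\tag{23}
$$

The bare couplings are $L_i=L_i^r-\Gamma_i(1/\epsilon+1)/(32\pi^2)$. The coefficients of Ref. [15] are $\Gamma=\frac{55}{144}$ for $L$, $\Gamma_4-2\Gamma_6=-\frac1{36}$ and $\Gamma_5-2\Gamma_8=\frac16$. Replacing the couplings in Eq. (20) by these numbers gives exactly half of Eq. (23), so the poles cancel for all $w$. The renormalized potential is

$$
\Omega_1=-{\cal L}_4(L_i^r)+\frac1{64\pi^2}\left[\sum_{k=1}^6\Big\langle A_k^2\Big(\ln\frac{A_k}{\Lambda^2}-\frac12\Big)\Big\rangle_\theta-\frac{K_1}8-\frac{5K_2}{48}\right],
\tag{24}
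$$

where now $\langle\cdots\rangle_\theta=\frac2\pi\int_0^\pi\sin^2\theta\,(\cdots)\,d\theta$.

## 5 Phase boundaries and condensates

By Eq. (11), the pion phase is locally unstable for $\delta>\delta_\pi$ and the kaon phase for $\delta<\delta_K$, where

$$
\delta_\pi=\frac{b-a}{4f^2}\,\Omega_1'(\lambda a)\;,\qquad \delta_K=\frac{b-a}{4f^2}\,\Omega_1'(\lambda b)\;.
\tag{25}
$$

We write $\Omega_1'=-{\cal L}_4'+(S_e+S_o)/(32\pi^2)$. At the endpoints the determinants factorize, and both loop terms are elementary. I give them at the pion end, $w=\lambda a$. The kaon end follows from $a\leftrightarrow b$ at fixed $M_0$. I use the notation

$$
\ell_m=\ln\frac{m^2}{\Lambda^2}\;,\qquad \ell(m,n)=\frac{m^2\ell_m-n^2\ell_n}{m^2-n^2}\;.
$$

**Even slope.** Let $k=a-\lambda$ and $\sigma=a+b-\lambda$. Then

$$
A_1=4b^2c\;,\qquad A_2=4(w+k^2c)\;,\qquad F_e'=4(1-2c)(P^2-4bkc)-16wc\;.
$$

Partial fractions in $P^2$, together with the last two terms of Eq. (24), give

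$$
S_e=\frac{16}{b^2-k^2}\left\langle\frac{Y_1\ln(A_1/\Lambda^2)-Y_2\ln(A_2/\Lambda^2)}{c-c_0}\right\rangle_\theta+\tfrac43(e_1^2-e_2)+\tfrac23w\;.
\tag{26}
$$

Here $c_0=w/(b^2-k^2)$ and

$$
Y_1=b^2c^2[w+b\sigma(1-2c)]\;,\qquad Y_2=(w+k^2c)[w(1-c)+k\sigma c(1-2c)]\;.
$$

The two cubics take the same value $Y_0$ at $c_0$. Polynomial division defines coefficients $q_{in}$ by $Y_i=Y_0+(c-c_0)\sum_{n=0}^2q_{in}c^n$. We also have $A_1=b^2|1+e^{2i\theta}|^2$ and $A_2={\cal M}^2|1+\rho e^{2i\theta}|^2$, with

$$
{\cal M}=\sqrt{w+k^2}+\sqrt w\;,\qquad \rho=\frac{1-v}{1+v}\;,\qquad v^2=\frac w{w+k^2}\;.
$$

We expand the logarithms in Fourier series and use the principal-value integral $\int_0^\pi d\varphi\,\cos n\varphi/(\cos\varphi-\cos\varphi_0)=\pi\sin n\varphi_0/\sin\varphi_0$. The average in Eq. (26) becomes

$$
\sum_{n=0}^2\Big\{q_{1n}[\alpha_n\ell_b+\omega_n(1)]-q_{2n}[\alpha_n\ell_{\cal M}+\omega_n(\rho)]\Big\}+Y_0\left[2(\ell_{\cal M}-\ell_b)+4\tau\arctan(v\tau)\right].
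\tag{27}
$$

Here $\tau^2=1/c_0-1$, $(\alpha_0,\alpha_1,\alpha_2)=(1,\frac14,\frac18)$, and

$$
\omega_0=-\rho\;,\qquad \omega_1=\tfrac18\rho^2\;,\qquad \omega_2=\tfrac1{48}(3\rho+3\rho^2-\rho^3)\;.
$$

The average is analytic in $b^2>0$. For $\tau^2<0$, we therefore replace $\tau\arctan(v\tau)$ by $-|\tau|\,{\rm artanh}(v|\tau|)$.

**Odd slope.** We have $G=|(p_0+i\sqrt y)^2+\mathbf p^2+M_0^2|^2$ and $y\le(b-a+\lambda)^2<M_0^2$. A shift of the $p_0$ contour then shows that $\int_P\ln G$ does not depend on $w$. At an endpoint $h_\perp=0$, and we write

$$
E=(P^2+m_1^2)(P^2+m_2^2)\;,\qquad \frac XE=\sum_{j=1,2}\frac{Z_j}{P^2+m_j^2}\;,\qquad Z_1=1-Z_2=\frac{M_0^2-m_1^2}{m_2^2-m_1^2}\;.
$$

Moreover, $E'=\frac43X-4h^2/y$ and $H\equiv(h_\perp^2)'=\frac43(8w+e_1^2)-4h^2/y$. The remaining integrand $E'/E-HX(X-y)/(GE)$ consists of standard one- and two-point functions. It gives

$$
S_o=\sum_{j=1,2}Z_j\left[\tfrac43m_j^2\ell_{m_j}+H(1+J_j)\right]+\frac{4h^2}y\,\ell(m_1,m_2)\;,
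\tag{28}
$$

$$
J_j=\int_0^1d\beta\,\ln\frac{\beta m_j^2+(1-\beta)M_0^2-\beta(1-\beta)y}{\Lambda^2}\;.
$$

**The criterion.** Let $S^\pi$ and $S^K$ be the values of $S_e+S_o$ at the two ends. The terms linear in $w$ in Eq. (20) cancel from the difference of the boundaries (25). This leaves the main result,

$$
\boxed{\;\delta_K-\delta_\pi=\frac{16\lambda(b-a)^2}{f^2}\left[L_c(\lambda)-L^r\right],\qquad L_c(\lambda)=\frac{S^K-S^\pi}{2048\pi^2\lambda(b-a)}\;.}
\tag{29}
$$

The difference $L_c-L^r$ is independent of $\Lambda$. There are two cases.

* **If $L^r<L_c(\lambda)$, there is a phase with both condensates.** For $\delta_\pi<\delta<\delta_K$, the potential $U$ decreases on moving inward from either endpoint. Its global minimum therefore has $0<x<1$.
* **If $L^r>L_c(\lambda)$, there is a first-order transition.** If the minimizer moved continuously from 0 to 1, every $x$ would minimize $U$ for some $\delta$. Then $\Omega_1$ would be convex and $\delta_\pi\le\delta_K$, contrary to Eq. (29).

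Electromagnetism adds $\frac12f^2\Delta(1-r_u^2)$ to $\Omega_1$. The quantity $r_u$ is linear in $w$, with slope $2/(\mu_\pi\mu_K)$. In Eq. (29), we must therefore replace $L^r$ by $L^r+L_{\rm EM}$, where

$$
L_{\rm EM}=\frac{f^2\Delta}{16\mu_\pi^2\mu_K^2}\;.
\tag{30}
$$

On the $K^+$–$K^0$ line, $b-a$ is proportional to $m_d-m_u$. The strong curvature in $x$ is then of second order in isospin breaking. The electromagnetic barrier is of first order, and that transition remains discontinuous.

**The triple point.** Equation (15) implies $F_e\ge\det(P^2+4cN^2)$. For small $\lambda$ and $P$, this bounds $|(\ln F_e)''|$ by a constant times $(P^2+c)^{-2}$. That function is integrable with the measure $P^2dP^2\,c^{-1/2}dc$, and the odd modes are gapped. Hence $\Omega_1''$ tends to $64[L_c(0)-L^r]$ uniformly on the segment as $\lambda\to0$. Near the triple point there is thus a single first-order line if $L^r>L_c(0)$. If $L^r<L_c(0)$, there are two continuous transitions.

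We can check the calculation in this limit. Take $m_u=m_d$ and $\lambda=w=0$, so that $a=m_1=m_\pi$, $b=M_0=m_K$, $m_2=m_\eta$ and $y=(b-a)^2$. Equations (26) and (28) reduce to

$$
S_e=0\;,\qquad S_o=\frac23\,\frac{(2b+a)m_\eta^2\ell_{m_\eta}-3a^3\ell_a}{b-a}\;.
$$

Equation (25) then equals the difference of the one-loop kaon and pion mass shifts of Ref. [15]. The triple point moves to the physical masses, as it must.

For the curvature, we differentiate Eqs. (15) and (19) twice. We use $E''=-32h^2/y^2$, $(h_\perp^2)''=-128ab/(3y)$ and the same partial fractions as above. With $\gamma=-3a/[2(b-a)]$, the result is

$$
\begin{aligned}
2048\pi^2L_c(0)={}&-16+4\ell(a,b)+8\,\frac{a^2(1+\ell_a)+b^2(1+\ell_b)-2ab\,\ell(a,b)}{(b-a)^2}\\
&+\frac{16}9\left[\gamma^2(1+\ell_a)+(1-\gamma)^2(1+\ell_{m_\eta})+2\gamma(1-\gamma)\ell(a,m_\eta)\right]\\
&+\frac{32(a+b)^2\ell(a,m_\eta)-32ab\,(4+3J_1+J_2)}{3(b-a)^2}\;.
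\end{aligned}
\tag{31}
$$

Take $m_\pi=135$ MeV and $\Lambda=m_K=495$ MeV. The first line is $-3.561$ and the rest is $12.249$, so $L_c(0)=0.430\times10^{-3}$.

This number can be obtained independently. A dilute mixture with contact couplings $g_{ij}$ is miscible if $g_{\pi\pi}g_{KK}>g_{\pi K}^2$. The known one-loop scattering lengths, Eqs. (37)–(39) of Ref. [16], give

$$
\ln\frac{g_{\pi\pi}g_{KK}}{g_{\pi K}^2}=-\frac{16}{f^2}\left[(m_K-m_\pi)^2L^r+\zeta^{(2)}+\zeta^{(1)}-2\zeta^{(3/2)}\right].
$$

At these masses, the loop functions $\zeta^{(2)},\zeta^{(1)},\zeta^{(3/2)}$ are $0.3219$, $0.5708$ and $0.7335$ in units of $m_K^2/(16\pi)^2$. The right-hand side vanishes at $L^r=0.430\times10^{-3}$, in agreement with Eq. (31).

**Physical masses.** The table evaluates Eqs. (26)–(31) for the same masses, with $\Lambda=m_K$ and $f=92$ MeV. The slopes are in units of $m_K^2$. The chemical potentials are in MeV and refer to the LO line.

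| $\lambda/m_K$ | $\mu_I$ | $\mu_S$ | $S_e^\pi$ | $S_o^\pi$ | $S_e^K$ | $S_o^K$ | $10^3L_c$ | $10^3L_{\rm EM}$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 135 | 428 | 0 | 0.878 | 0 | 0.878 | 0.43 | 0.15 |
| 0.1 | 193 | 450 | −0.049 | 0.872 | 0.477 | 1.890 | 1.07 | 0.06 |
| 0.2 | 266 | 471 | 0.125 | 1.149 | 1.695 | 3.416 | 1.39 | 0.03 |
| 0.3 | 349 | 491 | 0.652 | 1.871 | 3.510 | 5.534 | 1.68 | 0.01 |
| 0.4 | 438 | 512 | 1.693 | 3.208 | 5.951 | 8.319 | 1.95 | 0.01 |

The critical coupling grows rapidly with density, so the fluctuations increasingly favor mixing.

To estimate $L^r$, I use the $K^+K^+$ scattering length [16],

$$
m_K|a_{KK}|=\frac{m_K^2}{16\pi f_K^2}\Big\{1-\frac{16}{f_K^2}\big[m_K^2(L^r-\tfrac12L_5^r)+\zeta^{(1)}\big]\Big\}.
$$

The lattice value $0.360(3)$ from the $SU(3)$ fit of Ref. [17], with $f_K=110$ MeV, gives $L^r-\frac12L_5^r=0.1\times10^{-3}$. The one-loop formula [15] for $f_K/f_\pi=1.193$ gives $L_5^r(m_K)=(2.2\text{–}3.0)\times10^{-3}$. This range comes from varying $f$ between $f_\pi$ and $f_K$ in the correction term. Hence

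$$
L^r(m_K)\approx(1.2\text{–}1.6)\times10^{-3}\;.
\tag{32}
$$

Throughout this range, the transition is first order at the triple point and at $\mu_I=193$ MeV. At $\mu_I=349$ and $438$ MeV, the mixed phase exists. Both statements include electromagnetism. For $L^r=1.4\times10^{-3}$ and $f^2=f_\pi f_K$, the window where both pure phases are unstable is about 8 and 20 MeV wide in $\mu_S$ at these two points.

**Condensates.** In the mixed phase, $x$ is fixed by minimizing Eq. (11). In the normalization of Ref. [4], the LO condensates are

$$
|\langle\pi^+\rangle|=2f^2B_0z_1z_2\;,\qquad |\langle K^+\rangle|=2f^2B_0z_1z_3\;,\qquad |\langle\bar sd\rangle|=2f^2B_0z_2z_3\;.
\tag{33}
$$

Both $U(1)_{I_3}$ and $U(1)_S$ are broken, and a flavor-changing scalar condensate appears that is absent in the pure phases. The densities are

$$
n_\pi=4f^2\lambda a(1-x)/\mu_\pi\;,\qquad n_K=4f^2\lambda bx/\mu_K\;.
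$$

At LO, every mixture with $n_\pi,n_K>0$ thus lies on the line (9). This is consistent with the chemical potentials found in Ref. [12]. It also means that simulations at fixed meson numbers can test Eq. (29) directly.

The LO classification and Eqs. (24)–(31) are exact at their respective orders. The physical location of the mixed phase is only an estimate. It depends on Eq. (32), and the older value $m_K|a_{KK}|\approx0.31$ [16] would raise $L^r$ by $0.4\times10^{-3}$. The ${\cal O}(p^6)$ corrections have not been calculated and may be sizable at $\mu_K\approx600$–$700$ MeV. Finally, away from the triple point I have not determined whether the edges of the mixed phase are continuous. That depends on the shape of Eq. (24) between the endpoints, and is not needed for the existence of the phase.
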